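# OUTLIER ROBUST CORNER PRESERVATION AT THE OPTIMAL RESOLUTION

Claude

*Autonomous unpublished manuscript*

How close to an edge or a corner can an image be restored if all pixels are noisy and many are outliers? The TM-smoother of Hillebrand and Müller requires noise whose range is smaller than the jump, and a trimming proportion that is small compared with the angle of the corner. We introduce the wedge smoother, which needs neither restriction. On an $n\times n$ grid it tolerates unbounded noise, any proportion $p<1/2$ of randomly placed gross outliers, and $r=o(n^2)$ further outliers chosen by an adversary. It recovers all pixels whose distance from the edges and corners exceeds a constant multiple of $((\log n+r)/n^2)^{2/3}$. For $r=o(\sqrt n)$ this distance is a vanishing fraction of one pixel, and we show that no estimator achieves a smaller order. A variant is consistent at every point, including corners of any angle.

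**1. Introduction.** An image smoother must decide whether a small group of unusual pixels is a detail of the picture or a defect of the data. This is hardest at a corner, where the pixels carrying the correct value are a minority of the window.

Hillebrand and Müller [10] formalized the problem for images with piecewise twice differentiable edges. Their TM-smoother trims a proportion $l$ of the window and then applies the $M$-smoother of Chu et al. [4]. Their Theorem 2 asserts consistency at corners of angle larger than $\alpha$, provided that

- the noise is bounded, with a range smaller than the jump;
- $l<\frac{\alpha}{8}\min\{F(0),1-F(0)\}$, where $F$ is the noise distribution function.

That theorem is pointwise and concerns data without outliers. Uniform convergence is left open in [10], and consistency in the presence of outliers is conjectured.

Other work treats parts of the problem. Reconstruction near edges under unbounded noise is analyzed in [1, 2, 15, 18], and estimation of piecewise smooth boundaries in [12]. Zhang [20] shows that the worst-case error of total variation denoising at the corner pixel of a rectangle is of the order of the noise level, up to logarithmic factors. Rates under contamination are obtained in [7, 21] for smooth regression functions.

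The closest results on resolution concern the edge curve itself. With $n^2$ random design points, a twice differentiable curve can be located uniformly to within order $(\log n/n^2)^{2/3}$, whereas on a regular grid the worst case is $1/n$; see Korostelev and Tsybakov [13]. Hall and Raimondo [8, 9] showed that the accuracy on a grid depends on number-theoretic properties of the slope, and that it is nearly optimal on average along a smooth curve.

We ask for the values of the pixels rather than for the curve. For this problem the random design order turns out to be attainable on the grid, uniformly over all slopes and up to the tip of every corner. It remains attainable when almost half of the pixels are outliers. The same construction removes both restrictions above and gives uniform convergence and consistency under gross outliers. These results concern a new estimator. For the TM-smoother itself, we show that the corner statement of [10] does not hold without an additional condition.

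Section 2 defines the estimator and Section 3 states the assumptions. Section 4 contains the upper bounds. Section 5 gives the matching lower bound and the example for the TM-smoother, and Section 6 concludes. All proofs are in the Appendix.

**2. The wedge smoother.** We observe $Y_u$ at the pixels $u=((i-\frac12)/n,(j-\frac12)/n)$, $1\le i,j\le n$. The closed disc with center $x$ and radius $\rho$ is $B(x,\rho)$.

The smoother is built from a location estimator $T$, and $T(C)$ denotes its value on $\{Y_u:u\in C\}$. We consider two choices. The first is the median. The second is the *$M$-estimator started at the median*. It moves uphill on
$$H(y)=\sum_{u\in C}L\big((y-Y_u)/g\big)$$
from the median to the first zero of $H'$. Here $g>0$ is fixed. The function $L$ is nonnegative and symmetric, vanishes outside $(-1,1)$, has two Lipschitz continuous derivatives, and satisfies $L'<0$ on $(0,1)$. This is the estimator of [4] with a different starting point.

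DEFINITION 1. A *wedge function* is a function $\psi=\min(f_1,f_2)$ or $\psi=\max(f_1,f_2)$, where $f_1,f_2$ are affine functions on $\mathbb R^2$ with gradients of length one. Its *angle* is $\pi$ minus the angle between the two gradients.

Let $r=r_n=o(n^2)$ bound the number of adversarial outliers, and let $A=A_n\ge1$ be a tuning parameter. Put
$$h=\Big(\frac{\log n+r}{n^2}\Big)^{1/3},\qquad \tau=Ah^2,\qquad k=\frac{n^2h\tau}{1000}=\frac{A(\log n+r)}{1000},\qquad s=(h^3\tau)^{1/4}.$$
A *cell* is the set of all pixels in a closed rectangle of any orientation, provided there are at least $k$ of them. For a set $S$, let $\underline T(S)$ and $\overline T(S)$ be the minimum and maximum of $T(C)$ over all cells $C\subset S$, with $\min\varnothing=\infty$ and $\max\varnothing=-\infty$.

At a pixel $x$ with $B(x,h)\subset[0,1]^2$, we first estimate an upper and a lower gray level,
$$U=\max_B\underline T(B),\qquad V=\min_B\overline T(B),$$
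where $B$ runs through the discs of radius $s$ in $B(x,h)$. To choose between them we use the inside and the outside of a wedge,
$$I_\psi=\{u\in B(x,h):\psi(u)\ge\tau\},\qquad O_\psi=\{u\in B(x,h):\psi(u)\le-\tau\}.$$

DEFINITION 2. The *wedge smoother* is $\hat m_n(x)=U$ if some wedge function $\psi$ satisfies
$$\psi(x)\ge4\tau\qquad\text{and}\qquad \underline T(I_\psi)>\frac{U+V}{2}>\overline T(O_\psi).\tag{1}$$
Otherwise $\hat m_n(x)=V$.

Thus $x$ is declared bright if it lies in a wedge that is bright throughout and has dark surroundings. The share of the window occupied by the wedge plays no role.

Several ingredients are familiar. Straight-edged local models appear in [6, 19], the max–min operations come from mathematical morphology [16], and checking a fit on a whole family of subsets follows [5]. The main new tool is Lemma A.5. It shows that two wedges which disagree about $x$ must disagree on an entire cell, even if $\tau$ is much smaller than a pixel.

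**3. Edges, corners and outliers.** We describe edges by how well wedges approximate them.

DEFINITION 3. For $\alpha\in(0,\pi]$ and $\kappa>0$, a set $D\subset\mathbb R^2$ belongs to $\mathcal D(\alpha,\kappa)$ if, for every disc $B$ of any radius $\rho$, there is a wedge function $\psi$ of angle at least $\alpha$ such that, for $u\in B$,
$$\psi(u)\ge\kappa\rho^2\Rightarrow u\in D,\qquad \psi(u)\le-\kappa\rho^2\Rightarrow u\notin D.\tag{2}$$

This class is closed under complements. We call $D$ and its complement the two *sides*. Our assumptions are as follows.

$(\mathcal C1)$ The image is $m=\mu_1$ on $D$ and $m=\mu_0$ off $D$, where $D\in\mathcal D(\alpha,\kappa)$. The functions $\mu_0,\mu_1$ have a common modulus of continuity $\omega$ on $[0,1]^2$.

$(\mathcal C2)$ The errors $\varepsilon_u$ are i.i.d. with distribution function $F$. Each pixel is a *random outlier* with probability $p<1/2$, independently of the other pixels and of the errors. Random outliers take arbitrary values, and $Y_u=m(u)+\varepsilon_u$ elsewhere. An adversary then inspects the data and replaces at most $r$ observations.

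Assumption $(\mathcal B2)$ of [10] says that $m=\mu+d\mathbb 1_D$, with $\mu$ continuous, $d>0$ and $D$ closed. Further, $D$ is bounded by finitely many disjoint simple closed curves and is understood to lie on one side of each. In arc length these curves have bounded second derivatives, except at finitely many corners with angles in $(0,\pi)\cup(\pi,2\pi)$. By Lemma A.1, every such image satisfies $(\mathcal C1)$.

The bias of the median is governed by
$$b_0=\inf\big\{y\ge0:(1-p)\min\{F(y),1-F(-y)\}>\tfrac12\big\}.$$
It is finite, and it is zero if $p=0$ and $0$ is the unique median of $F$. We assume one of the following, which also defines a constant $b$.

$(\mathcal C3)$ $T$ is the median, and $b=b_0$.

$(\mathcal C3')$ $T$ is the $M$-estimator started at the median, and $b=0$. The errors have a density $f$ whose support is an interval, possibly unbounded, with $0$ in its interior. The density is symmetric on $[-g,g]$. On its support it increases strictly to the left of $0$ and decreases strictly to the right. The random outliers are *gross*, meaning that they differ from $m(u)$ by at least a constant $G>b_0+g$.

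The condition on $f$ is $(\mathcal A1')$ of [10], which is used there only away from the edges. Throughout, $\Gamma$ is a fixed compact subset of $(0,1)^2$.

**4. Corner preservation and consistency.**

4.1. *Uniform reconstruction.* The main result covers all pixels at once.

THEOREM 1. *Let $(\mathcal C1)$, $(\mathcal C2)$ and one of $(\mathcal C3)$, $(\mathcal C3')$ hold, and let $t>0$. There is a constant $A_0$ with the following property. Suppose that $A\ge A_0$ and $Ah\to0$, and put*
$$w_n=\frac{5A}{\sin(\alpha/2)}\Big(\frac{\log n+r}{n^2}\Big)^{2/3}.$$
*Then for large $n$, with probability at least $1-n^{-2}$, all pixels $x\in\Gamma$ satisfy:*

(a) $|\hat m_n(x)-m(x)|\le5b+t$ *if* $\operatorname{dist}(x,\partial D)>w_n$;

(b) $\min_{j}|\hat m_n(x)-\mu_j(x)|\le b+t$ *if* $\operatorname{dist}(x,\partial D)\le w_n$.

*The constant $A_0$ and the threshold for $n$ depend on the image only through $\alpha,\kappa,\omega$, and not on the adversary.*

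Nothing is assumed about the size or the sign of the jump, and the estimator does not use $\alpha$. Part (b) says that the remaining pixels are assigned to one of the sides and are not blurred.

For constant $A$ and $r=o(\sqrt n)$ we have $w_n=o(1/n)$. For example, if the sides of a rectangle run midway between rows and columns of pixels, then (a) applies to every pixel in $\Gamma$, including the four corner pixels.

4.2. *Points on the edge.* An estimator is *corner-preserving* in the sense of [10, Definition 6] if it is consistent at every rational point of $\partial D$, whatever the angle, along those $n$ for which the point is a pixel. To decide the side of such a point, we use either the convention in $(\mathcal B2)$ that $\partial D$ belongs to the brighter side, or the observation at the point itself.

Choose $\rho_n\to0$ with $\rho_n/(\tau+1/n)\to\infty$. Let $\hat m_n^+(x)$ and $\hat m_n^-(x)$ be the maximum and minimum of $\hat m_n$ over the pixels in $B(x,\rho_n)$. At a pixel $x$, let $\hat m_n^\circ(x)$ be whichever of the two is closer to $Y_x$.

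THEOREM 2. *Let the assumptions of Theorem 1 hold with $b=0$, $A\to\infty$ and $Ah\to0$. Then the following hold almost surely.*

(a) *Under $(\mathcal B2)$, $\hat m_n^+(x)\to m(x)$ for every $x\in(0,1)^2$. The convergence is uniform over the points of $\Gamma$ that lie in $D$ or farther than $2\rho_n$ from $D$, and $\int_\Gamma(\hat m_n^+-m)^2\to0$. In particular, $\hat m_n^+$ is corner-preserving.*

(b) *If $|\varepsilon_u|\le a$ and $\inf|\mu_1-\mu_0|>2a$, then $\hat m_n^\circ-m\to0$ uniformly over all pixels in $\Gamma$, except for outliers within distance $2\rho_n$ of $\partial D$.*

Part (a) gives the conclusion of [10, Theorem 2] for all angles simultaneously, with unbounded noise and with any proportion $p<1/2$ of gross outliers. Part (b) shows that, for bounded noise and no outliers, no pixel has to be excepted, whatever the sign of the jump.

4.3. *Accuracy of the gray levels.* A second pass improves the error in Theorem 1(a). Suppose that $|\mu_1-\mu_0|\ge d$ for a known $d>0$, and let $\bar h=\bar h_n$ be a bandwidth. Take a largest open disc in $B(x,\bar h)$ whose pixels $u$ all satisfy $|\hat m_n(u)-\hat m_n(x)|\le d/2$. Halve its radius, inscribe an axis-parallel square, and let $\check m_n(x)$ be the value of $T$ on this square.

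THEOREM 3. *Let the assumptions of Theorem 1 hold with $\omega(\rho)=O(\rho^\beta)$, $0<\beta\le1$, and $d>20b$. Under $(\mathcal C3)$, assume also that $F$ has a density bounded away from zero near $\pm b$. Let $A$ be a sufficiently large constant and suppose that*
$$e_n=\bar h^\beta+\frac{\sqrt{\log n}}{n\bar h}+\frac{r}{(n\bar h)^2}\to0.$$
*Then for large $n$, with probability at least $1-2n^{-2}$,*
$$|\check m_n(x)-m(x)|\le b+O(e_n)$$
*uniformly over the pixels $x\in\Gamma$ with $\operatorname{dist}(x,\partial D)>w_n$.*

For $b=r=0$, the best $\bar h$ gives the rate $(\log n/n^2)^{\beta/(2\beta+2)}$. This is the optimal uniform rate for images with Gaussian noise that have no edges and no outliers [17].

**5. Limits of robustness.**

5.1. *Optimality.* If $p\ge1/2$, the outliers can imitate a second constant image, so the bound on $p$ cannot be raised. If the outliers are arbitrary and $F$ is symmetric and unimodal, the bias $b_0$ in Theorem 3 is unavoidable even for constant images [11]. Hence consistency requires some restriction on the outlier values, such as the one in $(\mathcal C3')$. The next theorem shows that the order of $w_n$ is optimal too.

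THEOREM 4. *Let $d,\kappa>0$ and $r=o(n^2)$. Let $(\mathcal C2)$ hold with all random outliers equal to one fixed value. Suppose that $p>0$, or that the laws of $\varepsilon_u$ and $\varepsilon_u+d$ are not mutually singular. Then there is $c>0$ with the following property. For any estimators $\tilde m_n$ there are images $m=d\mathbb 1_{D_n}$, $D_n\in\mathcal D(\pi,\kappa)$, and adversaries such that, with probability tending to one, some pixel $x\in[\frac14,\frac34]^2$ satisfies*
$$\operatorname{dist}(x,\partial D_n)\ge c\Big(\frac{\log n+r}{n^2}\Big)^{2/3}\qquad\text{and}\qquad|\tilde m_n(x)-m(x)|\ge\frac d2 .$$

These images have no corners. Corners therefore affect only the constant in the optimal resolution.

5.2. *The TM-smoother.* The TM-smoother $m_{n,l}$ discards the proportion $l$ of a square window that is farthest from the least trimmed squares estimate. It returns a local maximum of $\tilde H$, a kernel-weighted version of $H$ formed from the retained observations. At a corner, one-sided trimming can displace this maximum.

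PROPOSITION 1. *Let Assumptions $(\mathcal A2')$ and $(\mathcal B')$ of [10] hold, with symmetric noise supported on $(-a,a)$. Let $m=d\mathbb 1_D$ with $D=[\frac12,\frac34]^2$, and let $x_0=(\frac12,\frac12)$. If $(1-F(g))/4<l<1/8$ and $d$ is large enough, there is $\eta>0$ with*
$$P\big(|m_{n,l}(x_0)-m(x_0)|>\eta\big)\to1 .$$

For $g\ge a$ this applies to every $l\in(0,1/8)$, while [10, Theorem 2(b)] asserts consistency for $l<\pi/32$. The proof there needs $\tilde H'>0$ just below $m(x_0)$. Its Lemma A.5 does not provide this within distance $g$ of the largest retained observation.

**6. Conclusion.** The cost of combining corner preservation with outlier robustness is a zone of width $((\log n+r)/n^2)^{2/3}$ around the edges. The spread of the noise, the angles of the corners and the proportion $p<1/2$ of random gross outliers enter only through constants.

The results are asymptotic. Only polynomially many pixel sets occur in Definition 2, but we do not offer a fast implementation. The constants $5$ and $20$ multiplying $b$ have not been optimized. Cusps and junctions of three regions are not covered.

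## APPENDIX A: PROOFS

Throughout, $\sigma=\sin(\alpha/2)$. A disc of radius $\rho\ge3/n$ in $[0,1]^2$ has at least $(n\rho)^2$ pixels in its inscribed axis-parallel square. Half-planes cut at most $N^2$ different subsets out of $N\ge2$ points, so rectangles define at most $n^{16}$ different sets of pixels.

LEMMA A.1. *Every set $D$ as in $(\mathcal B2)$ belongs to some $\mathcal D(\alpha,\kappa)$.*

PROOF. Near each $z\in\partial D$ there are orthonormal coordinates $(\xi,\zeta)$ in which $D=\{\zeta\le\phi(\xi)\}$. Here $\phi$ is Lipschitz, and $\phi'$ is Lipschitz on either side of $z$; compare the proof of [10, Lemma A.1].

If $z$ is a corner, continue the two halves of $\phi$ by their tangents to functions $\phi_1,\phi_2$. Their slopes at $z$ differ, so in a smaller neighborhood $\phi$ is their minimum or their maximum. At other points take $\phi_1=\phi_2=\phi$. By compactness, finitely many such neighborhoods suffice to contain every sufficiently small disc that meets $\partial D$.

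On such a disc of radius $\rho$, the function $\phi_i(\xi)-\zeta$ differs from its linearization at the center by $O(\rho^2)$. Divide the linearization by the length of its gradient, which is at least one, to obtain $f_i$. Then $\min(f_1,f_2)$ or $\max(f_1,f_2)$ satisfies (2) for large $\kappa$. Its angle is bounded away from zero because the slopes are bounded.

For a disc that misses $\partial D$, use an affine function with the appropriate constant sign on the disc. For $\rho>1/\kappa$, condition (2) is void for an affine function vanishing at the center. Taking $\kappa$ large covers all discs. $\square$

LEMMA A.2. *Let $x\in S\in\mathcal D(\alpha,\kappa)$.*

(a) *If $\rho\le\sigma/(8\kappa)$, then $S\cap B(x,\rho)$ contains a disc of radius $\sigma\rho/4$.*

(b) *Let $A\ge\kappa$ and $w_n\le h$, and let $\psi$ satisfy (2) for $S$ on $B(x,h)$ with angle at least $\alpha$. If $\operatorname{dist}(x,\partial S)>w_n$, then $\psi(x)\ge4\tau$.*

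PROOF. Let $\psi$ be the wedge function for the disc in question, and let $e$ be the unit vector bisecting its two gradients. Then $\psi(u+ye)\ge\psi(u)+\sigma y$ for $y\ge0$, and $\psi$ is $1$-Lipschitz.

In (a) we have $\psi(x)>-\kappa\rho^2$. Hence $\psi\ge\sigma\rho/4-\kappa\rho^2\ge\kappa\rho^2$ on $B(x+\rho e/2,\sigma\rho/4)$.

In (b), $w_n=5\tau/\sigma$. If $\psi(x)<4\tau$, then $\psi(x-w_ne)<-\tau\le-\kappa h^2$. Thus $x-w_ne\notin S$, a contradiction. $\square$

LEMMA A.3. *Let $(\mathcal C2)$ and one of $(\mathcal C3)$, $(\mathcal C3')$ hold. For each $t>0$ there is $\gamma=\gamma(t)\in(0,1)$ with the following property. If $C$ is a fixed set of $N$ pixels, $|m-\theta|\le\gamma$ on $C$ and $r\le\gamma N$, then*
$$P\big(|T(C)-\theta|>b+t\big)\le3e^{-\gamma^2N}.$$
*Under $(\mathcal C3')$, or under the density condition of Theorem 3, one can take $\gamma$ proportional to $t$ for small $t$.*

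PROOF. Take $\gamma<\frac12-p$. Let $N_1$ be the number of pixels in $C$ that are not random outliers, and let $F_1$ be the empirical distribution function of their errors. Hoeffding's inequality gives $N_1\ge(1-p-\gamma)N\ge N/2$ with probability at least $1-e^{-2\gamma^2N}$. Given the outlier positions, $P(\|F_1-F\|_\infty>\gamma)\le2e^{-2N_1\gamma^2}$ by [14]. So both bounds hold with probability at least $1-3e^{-\gamma^2N}$, and we work on this event.

The proportions of observations in $C$ that are at most $\theta+y$ and at least $\theta-y$ are then bounded below, respectively, by
$$(1-p)F(y-\gamma)-3\gamma\qquad\text{and}\qquad(1-p)\big(1-F(\gamma-y)\big)-3\gamma.\tag{A.1}$$
For $y=b_0+t$ and small $\gamma$, both exceed $1/2$. Under the density condition, a small multiple of $t$ suffices for $\gamma$. This settles the median.

Now assume $(\mathcal C3')$. Choose $b_-,b_+\in(0,G-g)$ such that $J=[-b_-,b_+]$ lies in the interior of the support of $f$, and such that $(1-p)F(b_+)$ and $(1-p)(1-F(-b_-))$ exceed $1/2$. This is possible because $G-g>b_0$. By (A.1), the median lies in $\theta+J$ if $\gamma$ is small.

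Put $\Lambda(y)=EL((y-\varepsilon_u)/g)$. Then
$$\Lambda'(y)=\int_0^1L'(z)\,[f(y-gz)-f(y+gz)]\,dz.$$
For $0<y\le b_+$ we have $f(y-gz)=f(|y-gz|)\ge f(y+gz)$, with strict inequality for small $z>0$. Hence $\Lambda'(y)<0$. In the same way, $\Lambda'>0$ on $[-b_-,0)$. Moreover,
$$\Lambda''(0)=\frac2g\int_0^1L''(z)f(gz)\,dz=\frac2g\int_0^\infty L'(z_y)\,dy<0,$$
where $z_y$ is the length of the interval $\{z\in(0,1):f(gz)>y\}$. Thus $|\Lambda'(y)|\ge c|y|$ on $J$ for some $c>0$.

For small $\gamma$, random outliers that the adversary has not replaced do not contribute to $H'$ on $\theta+J$. The adversary changes at most $2\gamma N_1$ bounded terms. Replacing $m(u)$ by $\theta$ changes each other term by $O(\gamma)$. Finally, integration by parts shows that replacing $F_1$ by $F$ changes the average by $O(\gamma)$. Hence
$$\sup_{y\in J}\big|H'(\theta+y)/N_1-\Lambda'(y)\big|=O(\gamma).$$
Let $t<\min(b_-,b_+)$ and let $\gamma$ be a small multiple of $t$. Then $H'>0$ on $\theta+[-b_-,-t]$ and $H'<0$ on $\theta+[t,b_+]$. The ascent from the median therefore stops within $t$ of $\theta$. $\square$

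The next lemma handles all orientations of the grid. A thin rectangle may contain few lattice points after translation, but then it contains many when centered at a lattice point.

LEMMA A.4. *Let $R$ be a closed rectangle centered at $0$ with area $|R|$. Let $R^+$ be a closed half of it, cut off by a line through $0$ parallel to a side, and let $\lambda\ge1$. Then either $R^+$ or every translate of $\lambda R$ contains at least $\lambda n^2|R|/64$ points of $n^{-1}\mathbb Z^2$.*

PROOF. Let $\lambda_i$ be the least number such that $\lambda_iR$ contains $i$ linearly independent lattice vectors, and choose independent lattice vectors $y_i\in\lambda_iR$, $i=1,2$. Minkowski's second theorem [3, Chapter VIII] states that $\lambda_1\lambda_2|R|\le4/n^2$.

Suppose $\lambda_2\ge\lambda/2$. Then $1/\lambda_1\ge\lambda n^2|R|/8$. After a possible change of sign of $y_1$, the points $jy_1$, $0\le j\le1/\lambda_1$, lie in $R^+$. There are at least $1/\lambda_1$ of them.

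Suppose $\lambda_2<\lambda/2$, and let $z$ be any point. Rounding its coordinates in the basis $y_1,y_2$ gives a lattice point $z'\in z+\frac\lambda2R$. The points $z'+j_1y_1+j_2y_2$ with $|j_i|\le\lambda/(4\lambda_i)$ lie in $z+\lambda R$. Their number is at least $\lambda^2/(16\lambda_1\lambda_2)\ge\lambda^2n^2|R|/64$. $\square$

LEMMA A.5. *Let $x$ be a pixel with $B(x,h)\subset[0,1]^2$, and let $4\tau\le h$. If two wedge functions satisfy $\psi(x)\ge4\tau$ and $\psi'(x)\ge4\tau$, then $I_\psi\cap I_{\psi'}$ or $O_\psi\cap O_{\psi'}$ contains a cell.*

PROOF. Move $x$ to the origin. In a minimum, call both affine functions *relevant*. In a maximum, select one function with value at least $4\tau$ at $0$ and call it relevant. Let $Q$ be the convex set on which all relevant functions are nonnegative. It contains $B(0,4\tau)$.

We shall choose $v\in Q$ with $0<|v|\le h/15$. With a unit vector $e\perp v$, put
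$$R=\{\xi v+\zeta e:|\xi|\le\tfrac14,\ |\zeta|\le\tau\},\qquad\lambda=\frac{h}{15|v|}\ge1,$$
and let $R^+$ be the half of $R$ with $\xi\ge0$. For a relevant function $f$, $0\le\xi\le\frac12$ and $|\zeta|\le\tau$,
$$f(\xi v+\zeta e)\ge(1-\xi)f(0)-\tau\ge\tau .$$
Hence $R^+$ and $v/4+R$ lie in $I_\psi\cap I_{\psi'}$. Also,
$$\lambda n^2|R|/64=n^2h\tau/960\ge k .$$
By Lemma A.4, it suffices to find a translate of $\lambda R$ inside $I_\psi\cap I_{\psi'}$ or inside $O_\psi\cap O_{\psi'}$.

*Case 1: $Q$ contains a point $v$ with $|v|=h/15$.* Then $\lambda=1$, and $v/4+R$ is such a translate.

In the remaining cases $Q\subset B(0,h/15)$, so at least three functions are relevant. We shall take $v\in\partial Q$. Then $|v|\ge4\tau$, and so $B(0,\tau)\subset R\subset B(0,|v|/2)$.

*Case 2: both $\psi$ and $\psi'$ are minima.* The connected set $\partial Q$ is covered by the closed sets $\{\psi=0\}$ and $\{\psi'=0\}$. Each of them meets $\partial Q$, because the convex sets $\{\psi\ge0\}$ and $\{\psi'\ge0\}$ are unbounded while their intersection $Q$ is bounded. So there is $v\in\partial Q$ with $\psi(v)=\psi'(v)=0$.

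Each of $\psi,\psi'$ therefore has a relevant function $f$ with $f(v)=0$. On $(1+\lambda)v+\lambda R$ this function satisfies
$$f\le-\tfrac34\lambda f(0)+\lambda\tau\le-\tau .$$
This rectangle lies in $B(0,\frac52\lambda|v|)\subset B(0,h)$, and hence in $O_\psi\cap O_{\psi'}$.

*Case 3: up to symmetry, $\psi=\min(f_1,f_2)$ and $\psi'=\max(f_3,f_4)$, with $f_3$ relevant.* Now $Q$ is a triangle. Let $v$ be a point of $Q$ farthest from $0$. The barycentric coordinates of $Q$ are $c_i=f_i/a_i$, $i=1,2,3$, where $a_i=\max_Qf_i\ge8\tau$. For $z\in R$,
$$|c_i(z)-c_i(0)|\le\tfrac14+\tfrac18<\tfrac12 .$$
Define three points by their barycentric coordinates:
$$z_1=(-2\lambda,\,1+6\lambda,\,-4\lambda),\qquad z_2=(1+6\lambda,\,-2\lambda,\,-4\lambda),$$
$$z_3=\tfrac12(z_1+z_2)=(\tfrac12+2\lambda,\,\tfrac12+2\lambda,\,-4\lambda).$$
Since $|z_j|\le13\lambda|v|$, all three rectangles $z_j+3\lambda R$ lie in $B(0,h)$. On each of them, every $c_i$ differs from its central value by less than $3\lambda/2$. Consequently:

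- for $j=1,2$, we have $f_j\le-\tau$ and $f_3\le-\tau$ on $z_j+3\lambda R$;
- on $z_3+3\lambda R$, we have $f_1\ge\tau$ and $f_2\ge\tau$.

Let $z^*$ maximize $\langle\nabla f_4,z\rangle$ over $z\in R$. The maximum is at least $\tau$.

If $f_4(z_j)\le0$ for $j=1$ or $j=2$, then $f_4\le-\tau$ on $z_j-2\lambda z^*+\lambda R$. This rectangle is contained in $z_j+3\lambda R$, so it lies in $O_\psi\cap O_{\psi'}$.

Otherwise $f_4(z_3)>0$, because $f_4$ is affine. Then $f_4\ge\tau$ on $z_3+2\lambda z^*+\lambda R$, which therefore lies in $I_\psi\cap I_{\psi'}$. $\square$

PROOF OF THEOREM 1. Let $\gamma=\gamma(t/10)$ and $A_0=\max\{\kappa,19000/\gamma^2\}$. Then $r\le\gamma k$ and $\gamma^2k\ge19\log n$. For large $n$ we also have $\omega(2h)\le\gamma$.

Apply Lemma A.3 to every cell $C$ of diameter at most $2h$ that lies on one side, with $\theta$ the true value at one of its pixels. The probability of any failure is at most $3n^{16}n^{-19}\le n^{-2}$. Assume that there is none, and put $\delta=b+t/5$.

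Fix a pixel $x\in\Gamma$. Write $\theta=m(x)$, and let $\theta'$ be the other of the values $\mu_0(x),\mu_1(x)$. For large $n$, every cell $C\subset B(x,h)$ satisfies
$$\begin{aligned}|T(C)-\theta|&\le\delta&&\text{if $C$ lies on the side of $x$},\\ |T(C)-\theta'|&\le\delta&&\text{if $C$ lies on the other side}.\end{aligned}\tag{A.2}$$

Since $\tau/h\to0$, we have $s/h\to0$ and $(ns)^2/k\to\infty$. By Lemma A.2(a), every disc of radius $s$ in $B(x,h)$ contains a cell lying on one side. By the same lemma, some such disc lies entirely on the side of $x$. Hence
$$\theta-\delta\le U\le\max(\theta,\theta')+\delta,\qquad\min(\theta,\theta')-\delta\le V\le\theta+\delta.\tag{A.3}$$

(b) Both sides have points within $h/2$ of $x$. By Lemma A.2(a), each side contains a disc of radius $s$ in $B(x,h)$. So $U$ is within $\delta$ of $\max(\theta,\theta')$, and $V$ is within $\delta$ of $\min(\theta,\theta')$.

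(a) Let $\psi_0$ be the wedge function given by Definition 3 for the side of $x$ on $B(x,h)$. Then $I_{\psi_0}$ lies on the side of $x$ and $O_{\psi_0}$ on the other side. By Lemma A.2(b), $\psi_0(x)\ge4\tau$. Put $W=(U+V)/2$.

If $|\theta-\theta'|\le4\delta$, then (A.3) shows that both $U$ and $V$ are within $5\delta$ of $\theta$.

Suppose $\theta>\theta'+4\delta$. Then $|U-\theta|\le\delta$. If $V\ge\theta-3\delta$, either output has error at most $3\delta$. Otherwise (A.3) gives $\theta'+\delta<W<\theta-\delta$. By (A.2), $\psi_0$ then satisfies (1), and the output is $U$.

Suppose $\theta<\theta'-4\delta$. Then $|V-\theta|\le\delta$. If $U\le\theta+3\delta$, either output has error at most $3\delta$. Otherwise $\theta+\delta<W<\theta'-\delta$. Assume that some $\psi$ satisfies (1). By Lemma A.5, there is a cell $C$ in $I_\psi\cap I_{\psi_0}$ or in $O_\psi\cap O_{\psi_0}$.

In the first case $W<T(C)\le\theta+\delta$. In the second case $W>T(C)\ge\theta'-\delta$. Both are impossible, so the output is $V$.

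In every case the error is at most $5\delta=5b+t$. $\square$

PROOF OF THEOREM 2. By the Borel–Cantelli lemma, the conclusions of Theorem 1 almost surely hold for all large $n$. This is true simultaneously for $t=1,\frac12,\frac13,\dots$ and for a sequence of compact sets exhausting $(0,1)^2$. All $o(1)$ terms below are uniform in $x\in\Gamma$.

Every value $\hat m_n(u)$ with $u\in B(x,\rho_n)$ is within $o(1)$ of $\mu_0(x)$ or $\mu_1(x)$. By Lemma A.2(a), $B(x,\rho_n)$ contains a disc of radius $\sigma\rho_n/4$ on the side of $x$. The pixel nearest to its center is farther than $w_n$ from $\partial D$, so its estimate is $m(x)+o(1)$.

Thus $\hat m_n^+(x)=m(x)+o(1)$ if $m(x)$ is the larger of the two levels, and $\hat m_n^-(x)=m(x)+o(1)$ if it is the smaller. If $\operatorname{dist}(x,\partial D)>2\rho_n$, both relations hold.

In (a), $m(x)$ is the larger level on $D$, and every point outside $D$ has positive distance from $D$. This gives the pointwise and uniform statements. The integral tends to zero by bounded convergence.

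In (b), an observation $Y_x$ that is not an outlier is within $a$ of $m(x)$. Its distance from the other level is at least $\inf|\mu_1-\mu_0|-a>a$. So the correct level is selected for large $n$. $\square$

PROOF OF THEOREM 3. Apply Theorem 1 on a slightly larger compact set, with $t$ such that $5b+t<d/4$. Call a pixel *deep* if it is farther than $w_n$ from $\partial D$. Since $e_n\to0$, we have $\bar h\to0$ and $\bar h^2/h^3\to\infty$. Hence $\bar h/(w_n+1/n)\to\infty$.

Let $x\in\Gamma$ be deep. For large $n$, a deep pixel $u\in B(x,\bar h)$ satisfies $|\hat m_n(u)-\hat m_n(x)|\le d/2$ if and only if it lies on the side of $x$. By Lemma A.2(a), $B(x,\bar h)$ contains a disc of radius $\sigma\bar h/8$ whose pixels are all deep and on this side. So the selected disc has radius $\rho\ge\sigma\bar h/8$.

Suppose that the concentric disc of radius $\rho/2$ contained a point of the other side. Lemma A.2(a), applied at that point with radius $\rho/4$, would give a deep pixel of the other side within the selected disc. This is impossible. The final square therefore lies on the side of $x$, and it has at least $N=(\sigma n\bar h/16)^2$ pixels.

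Now apply Lemma A.3 with $t$ a large multiple of $e_n$, so that
$$\omega(2\bar h)\le\gamma,\qquad r\le\gamma N,\qquad\gamma^2N\ge19\log n .$$
A union bound covers all squares on one side that have diameter at most $2\bar h$ and at least $N$ pixels. It fails with probability at most $n^{-2}$. Otherwise the error is at most $b+t+\omega(\bar h)$. $\square$

PROOF OF THEOREM 4. Let $P_0$ and $P_1$ be the laws of an observation with true value $0$ and $d$, before the adversary acts. By assumption, their overlap $\eta=\int\min(dP_0,dP_1)$ is positive. Put
$$k'=\begin{cases}\lfloor r/4\rfloor,&r\ge\log n,\\ \lfloor\log n/(8\log(2/\eta))\rfloor,&r<\log n.\end{cases}$$
In both cases $k'\asymp\log n+r$.

Fix a smooth function $\chi$ supported in $(-1,1)$ with $0\le\chi\le1=\chi(0)$. Let
$$q=\big\lceil(2\|\chi''\|_\infty k'n/\kappa)^{1/3}\big\rceil,\qquad M=\lfloor n/(10q)\rfloor .$$
Then $M\asymp(n^2/k')^{1/3}\to\infty$.

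Use pixel units $(i,j)$, with the origin at a pixel nearest to $(\frac12,\frac12)$. For $\xi\in\{0,1\}^M$, let $D_\xi=\{j\le\phi_\xi(i)\}$, where $i,j$ are real and
$$\phi_\xi(i)=\frac{i-k'}{q}+\frac{2k'}{q}\sum_{a=1}^M\xi_a\,\chi\Big(\frac iq-2a\Big).$$
In the original units, the second derivative of this curve is at most $2\|\chi''\|_\infty k'n/q^3\le\kappa$ in absolute value. Taylor's formula gives $D_\xi\in\mathcal D(\pi,\kappa)$. The slope is $O(1/q+k'/q^2)=o(1)$.

For large $n$, the pixels $x_a=(2qa,2a)$ lie in $[\frac14,\frac34]^2$. We have $x_a\in D_\xi$ if and only if $\xi_a=1$. In either case the vertical distance from $x_a$ to the curve is $k'/q$ pixels. In the original units, therefore,
$$\operatorname{dist}(x_a,\partial D_\xi)\ge\frac{k'}{2qn}\ge c\Big(\frac{\log n+r}{n^2}\Big)^{2/3}.$$
An estimator with error less than $d/2$ at all $x_a$ determines $\xi$. It remains to show that $\xi$ cannot be determined.

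Changing $\xi_a$ affects only pixels with $|i-2qa|<q$ and $-k'<qj-i\le k'$. Each value of $qj-i$ fixes $i$ modulo $q$, so there are at most $4k'$ such pixels. These sets are disjoint for different $a$.

Suppose $r\ge\log n$, and let $\xi$ be uniform on the $M$ unit vectors. The adversary subtracts $d$ at those of the at most $4k'\le r$ affected pixels that are not random outliers. The data are then independent of $\xi$, so the probability of determining it is at most $1/M$.

Suppose $r<\log n$, and let $\xi$ be uniform on $\{0,1\}^M$, with no adversary. The problem splits into $M$ independent tests. In each of them, the two laws have overlap at least $\eta^{4k'}\ge n^{-1/2}$. The probability of determining $\xi$ is thus at most $(1-\frac12n^{-1/2})^M$. This tends to zero because $M\asymp(n^2/\log n)^{1/3}$.

In both cases, some value of $\xi$ has success probability no larger than the average. $\square$

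PROOF OF PROPOSITION 1. The window contains $N\to\infty$ pixels, of which $N/4+o(N)$ lie in $D$. Since $d>2a$, these give the largest observations. Least trimmed squares retains a block of $(1-l)N+O(1)$ consecutive order statistics with minimal variance.

Consider a block that omits the $yN$ smallest observations, where $0\le y\le l$. The share of pixels from $D$ in this block is
$$\pi_y=\frac{\frac14-l+y}{1-l}+o(1)<\frac12 .$$
Its standard deviation is within $a$ of $d\sqrt{\pi_y(1-\pi_y)}$. Comparison with $y=0$ shows that the optimal $y$ is as small as we wish if $d$ is large.

The retained pixels of $D$ are those with $\varepsilon_u\le q_n$, where $1-F(q_n)=4(l-y)+o_P(1)$. Recall that $1-F(g)<4l<\frac12$. So for large $d$ there is a constant $q<\min(a,g)$ such that $0<q_n\le q$ with probability tending to one.

Write $L_g=L(\cdot/g)/g$, and let $\nu>0$ be the mass of the spatial kernel on the quadrant corresponding to $D$. Pixels outside $D$ do not contribute to $\tilde H$ on $[d-a,d+a]$, because $d>2a+g$. The weighted empirical distribution function of the errors converges uniformly in probability. Hence, uniformly in $|z|\le a$,
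$$\tilde H'(d+z)=\nu\int_{-a}^{q_n}L_g'(z-u)f(u)\,du+o_P(1).$$
By symmetry, at $z=0$ the integral equals
$$-\int_{q_n}^aL_g'(-u)f(u)\,du\le-\int_q^aL_g'(-u)f(u)\,du<0 .$$
The integral is Lipschitz in $z$, uniformly in $q_n$. So with probability tending to one, $\tilde H'$ has no zero in a fixed neighborhood of $d=m(x_0)$. Since $m_{n,l}(x_0)$ is a zero of $\tilde H'$, the claim follows. $\square$

## REFERENCES

[1] ARIAS-CASTRO, E. and DONOHO, D. L. (2009). Does median filtering truly preserve edges better than linear filtering? *Ann. Statist.* **37** 1172–1206.

[2] ARIAS-CASTRO, E., SALMON, J. and WILLETT, R. (2012). Oracle inequalities and minimax rates for non-local means and related adaptive kernel-based methods. *SIAM J. Imaging Sci.* **5** 944–992.

[3] CASSELS, J. W. S. (1959). *An Introduction to the Geometry of Numbers.* Springer, Berlin.

[4] CHU, C. K., GLAD, I. K., GODTLIEBSEN, F. and MARRON, J. S. (1998). Edge-preserving smoothers for image processing. *J. Amer. Statist. Assoc.* **93** 526–556.

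[5] DAVIES, P. L. and KOVAC, A. (2001). Local extremes, runs, strings and multiresolution. *Ann. Statist.* **29** 1–65.

[6] DONOHO, D. L. (1999). Wedgelets: Nearly minimax estimation of edges. *Ann. Statist.* **27** 859–897.

[7] DU, S. S., WANG, Y., BALAKRISHNAN, S., RAVIKUMAR, P. and SINGH, A. (2018). Robust nonparametric regression under Huber's $\epsilon$-contamination model. arXiv:1805.10406.

[8] HALL, P. and RAIMONDO, M. (1997). Approximating a line thrown at random onto a grid. *Ann. Appl. Probab.* **7** 648–665.

[9] HALL, P. and RAIMONDO, M. (1998). On global performance of approximations to smooth curves using gridded data. *Ann. Statist.* **26** 2206–2217.

[10] HILLEBRAND, M. and MÜLLER, CH. H. (2007). Outlier robust corner-preserving methods for reconstructing noisy images. *Ann. Statist.* **35** 132–165.

[11] HUBER, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* **35** 73–101.

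[12] KIM, K. and OHN, I. (2026). Rate-optimal neural boundary detection from unlabeled noisy images. arXiv:2606.00715.

[13] KOROSTELEV, A. P. and TSYBAKOV, A. B. (1993). *Minimax Theory of Image Reconstruction. Lecture Notes in Statistics* **82**. Springer, New York.

[14] MASSART, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18** 1269–1283.

[15] POLZEHL, J. and SPOKOINY, V. (2003). Image denoising: Pointwise adaptive approach. *Ann. Statist.* **31** 30–57.

[16] SERRA, J. (1982). *Image Analysis and Mathematical Morphology.* Academic Press, London.

[17] STONE, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* **10** 1040–1053.

[18] TSYBAKOV, A. B. (1989). Optimal orders of accuracy of the estimation of nonsmooth images. *Problems Inform. Transmission* **25** 180–191.

[19] VERBIN, D. and ZICKLER, T. (2021). Field of junctions: Extracting boundary structure at low SNR. In *Proc. IEEE/CVF International Conference on Computer Vision.*

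[20] ZHANG, T. (2026). Elementwise error, risk, and level-set geometry for two-dimensional total variation denoising. arXiv:2611.40270.

[21] ZHAO, P. and WAN, Z. (2023). Robust nonparametric regression under poisoning attack. arXiv:2305.16771.
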